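\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\title[Abelian extensions and arithmetic equivalence]
{A number field is determined by the discriminants of its abelian extensions,
and converse theorems for refined arithmetic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

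\begin{document}

\begin{abstract}
We prove that a number field is determined up to isomorphism by the set of discriminants of its finite abelian extensions, and also by its abelianized Galois group together with the inertia subgroups. In answer to a question of D.~Prasad, we show that two number fields have isomorphic integral permutation modules exactly when some isomorphism of their idele class groups preserves the finite ideles. We also characterize the $\ell$-adic version of this equivalence by class groups of composita and, for fields with a real place, by ray class numbers.
\end{abstract}

\maketitle

Let $K_1,K_2\subset\C$ be number fields. Throughout, $N$ is the Galois closure of $K_1K_2$ over $\Q$, $G=\Gal(N/\Q)$, and $H_i=\Gal(N/K_i)$. By Gassmann's criterion [11], $K_1$ and $K_2$ have the same zeta function precisely when $\Q[G/H_1]\cong\Q[G/H_2]$ as $G$-modules. D.~Prasad [13] studied the stronger condition $\Z[G/H_1]\cong\Z[G/H_2]$, which by an example of L.~Scott [15] does not force $K_1\cong K_2$. He showed that it gives an isomorphism of the idele class groups $C_{K_i}=\A_{K_i}^\times/K_i^\times$, hence of the class groups and of the groups $\Gal(K_i^{ab}/K_i)$, and he asked for a converse.

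One is thus led to ask how much of a number field is seen by its class field theory. The Neukirch--Uchida theorem recovers $K$ from its absolute Galois group, and Sa\"{\i}di and Tamagawa [14] need only the maximal three-step solvable quotient. The abelian quotient is not enough, as Onabe [10] discovered, and Koymans and Pagano [8] have shown that the two-step nilpotent quotient is not enough either. Our main theorem is that the abelian extensions do determine $K$ as soon as one remembers their ramification, even in a very crude form. Write $d_L$ for the discriminant of $L$ over $\Q$, and put
$$\mathcal D(K)=\{\,|d_L| \ :\ L \text{ is a finite abelian extension of } K\,\},$$
where $L=K$ is allowed. This is just a set of positive integers. It records neither multiplicities, nor degrees, nor inclusions among the fields $L$.

\begin{theorem}\label{main}
Each of the following conditions implies that $K_1\cong K_2$.

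(a) $\mathcal D(K_1)=\mathcal D(K_2)$.

(b) There is an isomorphism of topological groups $\Gal(K_1^{ab}/K_1)\to\Gal(K_2^{ab}/K_2)$ which takes the set of inertia subgroups of the finite primes of $K_1$ onto the corresponding set for $K_2$.
\end{theorem}

The closest earlier results are due to Cornelissen, de Smit, Li, Marcolli and Smit [3], who recover $K$ from its group of Dirichlet characters together with their $L$-functions, and to Solomatin [16], [17], who recovers it from the zeta functions of abelian extensions. Both use the splitting of unramified primes, which we do not assume to be known. Since the zeta function of $L$ determines $|d_L|$, either kind of data determines $\mathcal D(K)$. We shall deduce Theorem \ref{main} from a criterion for one number field to embed in another (Theorem \ref{bauer}), which resembles Bauer's theorem on split primes but needs no normality assumption.

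Prasad's question is whether an isomorphism $C_{K_1}\cong C_{K_2}$ can arise only from an isomorphism $\Z[G/H_1]\cong\Z[G/H_2]$. For bare topological groups the answer is no. If $K$ is imaginary quadratic, the identity component of $C_K$ is $\C^\times$, which is a direct factor, so $C_K\cong\C^\times\times\Gal(K^{ab}/K)$. By [1], [10], this group is the same for $\Q(\sqrt{-7})$ and $\Q(\sqrt{-11})$. However, the finite ideles embed in $C_K$, and Prasad's isomorphisms preserve this subgroup. With this one requirement the answer becomes yes.

\begin{theorem}\label{idele}
The $G$-modules $\Z[G/H_1]$ and $\Z[G/H_2]$ are isomorphic if and only if there is an isomorphism of topological groups $C_{K_1}\to C_{K_2}$ which takes the finite ideles of $K_1$ onto the finite ideles of $K_2$.
\end{theorem}

No matching of primes is assumed here. If the isomorphism respects the components at almost all rational primes, then it is itself one of those constructed by Prasad (Theorem \ref{hom}).

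Between the conditions of Gassmann and Prasad lies the \emph{local integral equivalence} studied by Sutherland [18], which is condition (a) below. Write $h_K$ for the class number of $K$, and $h_K(\m)$ for its ray class number modulo $\m\OO_K$, with no condition at the infinite places.

\begin{theorem}\label{ray}
Consider the following conditions.

(a) $\Z_\ell[G/H_1]\cong\Z_\ell[G/H_2]$ for every prime $\ell$.

(b) For the number fields $L$ linearly disjoint from $N$, there are isomorphisms between the class groups of $L\otimes K_1$ and $L\otimes K_2$ which are compatible with all embeddings $L\to L'$, automorphisms included.

(c) $h_{K_1}(m)=h_{K_2}(m)$ for every integer $m\geq1$.

\noindent Then (a) and (b) are equivalent, and imply (c). If $K_1$ has a real place, all three are equivalent.
\end{theorem}

That (a) implies (b) and (c) follows by the arguments of Perlis [12] and Prasad; it is the converses which are new. In particular, the ray class numbers of a field with a real place determine its zeta function and the structure of its class group. Altogether we obtain the following dictionary, whose first line is Gassmann's.

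\vspace{2mm}
\begin{center}
\begin{tabular}{l|l}
Invariant of $K=N^H$ & What it is equivalent to\\ \hline
zeta function & $\Q[G/H]$\\
ray class numbers (if $K$ has a real place) & $\Z_\ell[G/H]$ for all $\ell$\\
idele class group with its finite ideles & $\Z[G/H]$\\
discriminants of abelian extensions & the $G$-set $G/H$
\end{tabular}
\end{center}
\vspace{2mm}

\noindent The four equivalence relations on the right are distinct, by the examples of de Smit and Perlis [5], of Sutherland, and of Scott.

The rigidity in Theorems \ref{main} and \ref{ray} comes from the group of units $E_K$. A tame character with prescribed ramification exists only if certain power residue symbols of units satisfy a linear relation; this is the point of view of Gras and Munnier [7]. We use Kummer theory and the Chebotarev density theorem to pass from such relations back to the units, an idea familiar from the support problem [4]. Theorem \ref{ray} needs in addition a counting argument of the kind introduced by Lov\'asz [9]. Theorem \ref{idele} rests on a transcendence theorem of Waldschmidt [19], used much as he used it for Gr\"ossencharacters with algebraic values.

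\section{Discriminants of abelian extensions}

By a character of $K$ we mean a continuous character of $C_K$ of finite order, and by its conductor the finite part of the conductor. For a prime $\ell$, let $S_\ell(K)$ be the set of squarefree integers $P>1$ such that $P$ is the absolute norm of the conductor of a character of $K$ of order $\ell$. We identify $G/H_i$ with the set $\Omega_i$ of embeddings of $K_i$ in $N$.

\begin{theorem}\label{bauer}
If $K_2$ embeds in $K_1$, then $S_\ell(K_1)\subset S_\ell(K_2)$ for all $\ell$. If it does not, then for every sufficiently large prime $\ell$ there are elements of $S_\ell(K_1)$ outside $S_\ell(K_2)$ whose least prime factor is arbitrarily large.
\end{theorem}

\begin{proof}
Suppose that $K_2\subset K_1$, and let $\chi$ be a character which puts $P$ in $S_\ell(K_1)$. Above each $p\mid P$, it is ramified at exactly one prime, whose residue field is $\F_p$, and on the local units there it is a nontrivial character of $\F_p^\times$. The restriction of $\chi$ to $C_{K_2}$ has the same properties, and is unramified at the other finite primes. Hence $P\in S_\ell(K_2)$.

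Assume from now on that $K_2$ does not embed in $K_1$. Put $W=E_N\otimes\Q$ and $U_i=E_{K_i}\otimes\Q\subset W$, and let $r=\dim U_2$. The integer we are looking for will be a product of $t$ primes, and we begin by choosing their Frobenius elements $g_1,\dots,g_t\in H_1$.

If $K_2$ is not a CM field, take $t=1$ and $g_1=1$. If $K_2$ is a CM field (possibly imaginary quadratic), its degree is $2(r+1)$, and complex conjugate embeddings have the same image. There are thus at most $r+1$ fields $\sigma K_2$ with $\sigma\in\Omega_2$. None lies in $K_1$, so each is fixed pointwise by only a proper subgroup of $H_1$. Since a group is never the union of two proper subgroups, we can take $t=\lceil (r+1)/2\rceil$ and choose the $g_j$ so that
\begin{equation}\label{choice}
\text{no field $\sigma K_2$ is fixed pointwise by all of $g_1,\dots,g_t$.}
\end{equation}
In all cases $t=1$ or $2\le t\le r$. Let $\mathcal T$ be the set of $(\sigma_1,\dots,\sigma_t)\in\Omega_2^t$ with $g_j\sigma_j=\sigma_j$ for all $j$.

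We claim that there are homomorphisms $\lambda_1,\dots,\lambda_t:E_N\to\Z$ such that
\begin{enumerate}
\item[(i)] $\lambda_1+\dots+\lambda_t$ vanishes on $E_{K_1}$;
\item[(ii)] for every $(\sigma_j)\in\mathcal T$, the homomorphisms $\lambda_1\sigma_1,\dots,\lambda_t\sigma_t$ from $E_{K_2}$ to $\Z$ are linearly independent.
\end{enumerate}
Let $\Lambda$ be the $\Q$-vector space of $t$-tuples of linear forms on $W$ satisfying (i). For a given $(\sigma_j)\in\mathcal T$, linear dependence is a Zariski closed condition on $\Lambda$. As $\mathcal T$ is finite and denominators can be cleared, it is enough to show that dependence cannot hold on all of $\Lambda$.

Suppose that it does. By Lemma \ref{linear} below, the maps $\sigma_j:U_2\to W$ land in $U_1$ and are scalar multiples of one another. Then $\sigma_1K_2\cap K_1$ is a proper subfield of $\sigma_1K_2$ with the same unit rank, so $K_2$ is a CM field by Dirichlet's theorem. If $t=1$, this already contradicts (\ref{choice}). If $t\ge2$, then $r\ge 2$, and the functions $\log|\sigma_j u|$ on $E_{K_2}$ are proportional. But the only linear relation among the logarithms at the $r+1\ge3$ infinite places involves all of them. So the $\sigma_j$ define the same place of $K_2$, and therefore have the same image, again contradicting (\ref{choice}). This proves the claim.

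Now let $\ell$ be any odd prime which does not divide $|G|\,d_Nh_{K_1}$, and for which the independence in (ii) persists modulo $\ell$. This excludes only finitely many primes. Fix a primitive $\ell$-th root of unity $\zeta$. Let $B_j\supset K_1$ be the fixed field of $g_j$ in $N$. The field $B_j(\zeta)$ has the two abelian extensions $N(\zeta)$ and $B_j(\zeta,E_{B_j}^{1/\ell})$, of coprime degrees. The first has group $\langle g_j\rangle$, because $\ell$ is unramified in $N$. The second has group $\Hom(E_{B_j},\mu_\ell)$ by Kummer theory, because $[B_j(\zeta):B_j]$ is prime to $\ell$. By the Chebotarev density theorem, there are infinitely many primes $\mathfrak q_j$ of $B_j(\zeta)$, of degree one over $\Q$, with Frobenius $g_j$ in the first extension and $u\mapsto\zeta^{\lambda_j(u)}$ in the second. Choose the $\mathfrak q_j$ above distinct rational primes $p_j\nmid \ell d_N$, as large as we please.

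Let $\PP_j$ be the unique prime of $N$ above $\mathfrak q_j\cap B_j$. Its Frobenius in $G$ is $g_j$. The $\ell$-th power residue symbol at $\mathfrak q_j$ is a character $\psi_j$ of $\F_{p_j}^\times$ of order $\ell$, and
\begin{equation}\label{symbol}
\psi_j(u\bmod\PP_j)=\zeta^{\lambda_j(u)}\qquad\text{for } u\in E_{B_j}.
\end{equation}

Put $P=p_1\cdots p_t$ and $\mathfrak f=\prod_j(\PP_j\cap K_1)$. By (i) and (\ref{symbol}), the character $\prod\psi_j$ of $(\OO_{K_1}/\mathfrak f)^\times=\prod\F_{p_j}^\times$ is trivial on $E_{K_1}$. It is therefore a character of a subgroup of index $h_{K_1}$ in the ray class group modulo $\mathfrak f$. As $\ell\nmid h_{K_1}$, it extends to a character of order $\ell$ of that group, with conductor $\mathfrak f$. Thus $P\in S_\ell(K_1)$.

The primes of $K_2$ of norm $p_j$ are the $\sigma^{-1}\PP_j$ with $g_j\sigma=\sigma$. If $P$ were in $S_\ell(K_2)$, some character of order $\ell$ would have conductor $\prod\sigma_j^{-1}\PP_j$ with $(\sigma_j)\in\mathcal T$. On $\prod\F_{p_j}^\times$ it would equal $\prod\psi_j^{c_j}$ with $\ell\nmid c_j$. Since $\ell$ is odd, this product would be trivial on $E_{K_2}$. By (\ref{symbol}) we would get $\sum c_j\lambda_j\sigma_j\equiv0\pmod\ell$, contrary to the choice of $\ell$. Hence $P\notin S_\ell(K_2)$, and only the following lemma remains to be proved.
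\end{proof}

\begin{lemma}\label{linear}
Let $f_1,\dots,f_t:U\to W$ be injective maps of finite dimensional $\Q$-vector spaces, where $t=1$ or $2\le t\le\dim U$, and let $U_1$ be a subspace of $W$. Suppose that $\lambda_1f_1,\dots,\lambda_tf_t$ are linearly dependent whenever the $\lambda_j$ are linear forms on $W$ whose sum vanishes on $U_1$. Then the $f_j$ land in $U_1$ and are scalar multiples of one another.
\end{lemma}

\begin{proof}
The case $t=1$ is clear. Let $t\ge 2$. Take forms $\lambda,\nu,\mu_3,\dots,\mu_t$ on $W$ with $\nu(U_1)=0$, and apply the hypothesis to
$$\Big(\lambda,\ \nu-\lambda-x\sum_{j\ge3}\mu_j,\ x\mu_3,\ \dots,\ x\mu_t\Big),\qquad x\in\Q.$$
The coefficient of $x^{t-2}$ in the exterior product gives
$$\lambda f_1\wedge(\nu-\lambda)f_2\wedge\mu_3f_3\wedge\dots\wedge\mu_tf_t=0.$$
The $\mu_jf_j$ are arbitrary forms on $U$, and $t\le\dim U$, so $\lambda f_1\wedge(\nu-\lambda)f_2=0$. Comparing with the case $\nu=0$, we find that $\lambda f_1\wedge\lambda f_2=0$ and $\lambda f_1\wedge\nu f_2=0$ for all $\lambda$. Since $\dim U\ge2$, the second identity gives $\nu f_2=0$, so $f_2(U)\subset U_1$. The first says that
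$$\lambda(f_1u)\,\lambda(f_2u')=\lambda(f_1u')\,\lambda(f_2u)$$
as polynomials in $\lambda$. For independent $u,u'\in U$, unique factorization gives $f_2u=cf_1u$ and $f_2u'=cf_1u'$ with the same scalar $c$. Hence $f_2=cf_1$. The other indices are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K_1\not\cong K_2$. Exchanging the fields if necessary, we may assume that $K_2$ does not embed in $K_1$.

Assume (a). The least element of $\mathcal D(K)$ is $|d_K|$, so $|d_{K_1}|=|d_{K_2}|$. Call this number $D$. We have $D>1$, since otherwise both fields would be $\Q$. Fix a prime $s\mid D$, and put
$$n=[K_2:\Q],\qquad b=\ord_sD,\qquad e=\big|(\OO_{K_2}/s^{2nb})^\times\big|.$$
By Theorem \ref{bauer}, we can choose a prime $\ell>neb$ and an element $P$ of $S_\ell(K_1)$ outside $S_\ell(K_2)$, all of whose prime factors exceed $\ell$ and $D$. The conductor-discriminant formula shows that $D^\ell P^{\ell-1}\in\mathcal D(K_1)$. So there is an abelian extension $L/K_2$, of some degree $m$ and relative discriminant $\mathfrak d$, with
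\begin{equation}\label{disc}
|d_L|=D^m\Nm\mathfrak d=D^\ell P^{\ell-1}.
\end{equation}
Comparing powers of $s$ gives $m\le\ell$. If $m=\ell$, then $L/K_2$ is cyclic with conductor of norm $P$, which is impossible. Hence $m<\ell$.

A prime $p\mid P$ is then tamely ramified in $L/\Q$, so $\ell-1=\ord_pd_L<[L:\Q]$. Thus
\begin{equation}\label{bound}
\ell\le nm.
\end{equation}
Let $v\mid s$ be a prime of $K_2$, and let $c$ be its exponent in the conductor of $L/K_2$. At least half of the $m$ characters of $\Gal(L/K_2)$ have conductor exponent $c$ at $v$, because for $c>0$ the others form a proper subgroup. Therefore $cm/2\le\ord_v\mathfrak d\le \ell b\le nmb$, that is, $c\le 2nb$. The inertia group at $v$ is a quotient of $(\OO_{K_2}/v^c)^\times$, so its order $e_v$ divides $e$. Since $\mathfrak d$ is the norm of the different of a Galois extension, $\ord_v\mathfrak d$ is a multiple of $m/e_v$. It follows that $m$ divides $e\ord_s\Nm\mathfrak d=eb(\ell-m)$. As $m$ is prime to $\ell$, it divides $eb$. Now (\ref{bound}) gives $\ell\le neb$, a contradiction.

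Assume (b). For a number field $K$, put $\UU_K=\prod_{v\nmid\infty}\OO_v^\times$. The kernel of the Artin map on $\UU_K$ lies in the closure of $E_K$. By a theorem of Chevalley [2], for every $m\geq 1$ the group $E_K^m$ contains all units congruent to $1$ modulo a suitable integer, which can be taken prime to any given integer. So an element of the closure of $E_K$ with only finitely many nontrivial components is an $m$-th power in $\UU_K$ for every $m$, and is therefore trivial. Hence the Artin map is injective on $\OO_v^\times\times\OO_w^\times$ for $v\ne w$. In particular, distinct primes have distinct inertia groups, and the inertia group at $v$ is isomorphic to $\OO_v^\times$.

This group determines $\Nm v$: the residue characteristic $p$ is the only prime for which it has an infinite Sylow subgroup, and its prime-to-$p$ part has order $\Nm v-1$. The isomorphism in (b) thus gives a norm-preserving bijection of primes, and a bijection of characters of order $\ell$ which matches their sets of ramified primes. If such a character is unramified above $\ell$, its conductor is the product of its ramified primes. So $S_\ell(K_1)$ and $S_\ell(K_2)$ have the same elements prime to $\ell$, contradicting Theorem \ref{bauer}.
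\end{proof}

\section{Homomorphisms of idele class groups}

We first recall Prasad's construction. A $G$-homomorphism $\Z[\Omega_1]\to\Z[\Omega_2]$ is a matrix of integers $a=(a_{\tau\sigma})$, with $\tau\in\Omega_2$ and $\sigma\in\Omega_1$, such that $a_{g\tau,g\sigma}=a_{\tau\sigma}$ for $g\in G$. The formula
$$\tau(\theta_a x)=\prod_{\sigma}\sigma(x)^{a_{\tau\sigma}}$$
defines a homomorphism of $\Q$-tori $R_{K_1/\Q}\mathbb G_m\to R_{K_2/\Q}\mathbb G_m$, compatibly with composition. It induces $\theta_a:C_{K_1}\to C_{K_2}$. We write $K_{i,p}=K_i\otimes\Q_p$, and regard $K_{i,p}^\times$ and $\UU_{K_i}$ as subgroups of $C_{K_i}$.

\begin{theorem}\label{hom}
Let $\phi:C_{K_1}\to C_{K_2}$ be a continuous homomorphism, and let $n=[K_1:\Q]$.

(a) Suppose that $\phi$ takes $K_{1,p}^\times$ into the finite ideles for $n+2$ primes $p$ which split completely in $N$. Then there is a unique $G$-homomorphism $a$ such that $\phi=\theta_a$ on the identity component of $C_{K_1}$.

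(b) If $\phi(K_{1,p}^\times)\subset K_{2,p}^\times$ for all but finitely many $p$, then $\phi=\theta_a$ everywhere.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the $\Q$-vector space of complex numbers $w$ such that $e^w$ is algebraic. We shall use the following theorem of Waldschmidt and Emsalem ([19], [6]; see [20, Chapter 11]): if $V$ is a complex subspace of $\C^{d+1}$ with $V\cap\Q^{d+1}=0$, then
\begin{equation}\label{wald}
\dim_\Q(V\cap\mathcal L^{d+1})\le d(d+1).
\end{equation}

The archimedean exponential map $\exp:K\otimes\R\to C_K$ has dense image in the identity component, and $C_K/\UU_K$ is a Lie group with Lie algebra $K\otimes\R$. So there is a unique $\R$-linear map $A:K_1\otimes\R\to K_2\otimes\R$ with $\phi(\exp z)\equiv\exp(Az)$ modulo $\UU_{K_2}$. As $\UU_{K_2}$ is totally disconnected, in fact $\phi(\exp z)=\exp(Az)$. Using $K_i\otimes\C=\C^{\Omega_i}$, write $A$ as a complex matrix $(a_{\tau\rho})$. To prove (a), we must show that this matrix is integral and $G$-invariant.

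The profinite group $\UU_{K_1}$ has finite image in the Lie group $C_{K_2}/\UU_{K_2}$. Choose an even integer $m>0$ killing this image, and put $M=mh_{K_1}$. Let $S$ be the given set of $n+2$ primes, and fix a prime $\PP_p$ of $N$ above each $p\in S$. For $(p,\sigma)\in S\times\Omega_1$, let $\p=\sigma^{-1}\PP_p$, and let $x\in K_1^\times$ be the $m$-th power of a generator of $\p^{h_{K_1}}$. Since $p$ splits completely, for $(p',\rho)\in S\times\Omega_1$ we have
\begin{equation}\label{val}
\ord_{\PP_{p'}}(\rho x)=\begin{cases}M&\text{if }(p',\rho)=(p,\sigma),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
As an idele, $x=\exp(z)\,\pi^Mu^m$, where $z\in K_1\otimes\R$, $\pi$ is a uniformizer at $\p$, and $u\in\UU_{K_1}$. Applying $\phi$, we see that the idele $\exp(Az)\,\phi(\pi)^M\phi(u)^m$ is an element $y$ of $K_2^\times$. Here $\phi(\pi)$ is a finite idele and $\phi(u)^m\in\UU_{K_2}$. Hence the divisor of $y$ is divisible by $M$, and
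\begin{equation}\label{logs}
\rho x=e^{z_\rho},\qquad \tau y=\exp\Big(\sum_\rho a_{\tau\rho}z_\rho\Big).
\end{equation}

Fix $\tau$. Let $t_0=1,t_1,\dots,t_d$ be a basis of the $\Q$-span of $1$ and the $a_{\tau\rho}$, so that $d\le n$. Write $a_{\tau\rho}=\sum_jb_{\rho j}t_j$ with $b_{\rho j}\in\Q$. The vectors $b_\rho=(b_{\rho1},\dots,b_{\rho d})$ span $\Q^d$. To each pair $(p,\sigma)$ attach the vector $w$ with coordinates
$$w_0=\sum_\rho(b_{\rho0}-a_{\tau\rho})z_\rho,\qquad w_j=\sum_\rho b_{\rho j}z_\rho\quad(1\le j\le d).$$
By (\ref{logs}), $w$ lies in $\mathcal L^{d+1}$. It also lies in the hyperplane $\sum t_jw_j=0$, which has no nonzero rational point.

For each prime $\PP$ of $N$, the map $\ord_\PP\circ\exp$ extends to a linear form on the $\Q$-span of the logarithms of elements of $N^\times$. Apply these forms, for $\PP=\PP_{p'}$ with $p'\in S$, to $w_1,\dots,w_d$. By (\ref{val}), the result is the element of $(\Q^d)^S$ which is $Mb_\sigma$ at $p$ and zero elsewhere. So the vectors $w$ span a $\Q$-vector space of dimension at least $d(n+2)$. Since $d\le n$, (\ref{wald}) forces $d=0$. Thus all the $a_{\tau\rho}$ are rational.

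Now (\ref{logs}) gives $\ord_\PP(\tau y)=\sum_\rho a_{\tau\rho}\ord_\PP(\rho x)$ for all $\PP$ and $\tau$. Therefore, for $g\in G$,
$$Ma_{\tau\sigma}=\ord_{\PP_p}(\tau y)=\ord_{g\PP_p}(g\tau y)=Ma_{g\tau,g\sigma}.$$
As the divisor of $y$ is divisible by $M$, this proves (a).

For (b), put $\epsilon=\phi/\theta_a$. It factors through the profinite group of components of $C_{K_1}$, so has finite image modulo $\UU_{K_2}$. The image of $K_{2,p}^\times$ in $C_{K_2}/\UU_{K_2}$ is torsion free. Hence, for almost all $p$, $\epsilon$ takes $K_{1,p}^\times$ into the local units $\prod_{v\mid p}\OO_v^\times$ of $K_2$. For any finite set $T$ of primes, the groups $K_{1,p}^\times$ with $p\notin T$ generate a dense subgroup of $C_{K_1}$, by weak approximation. So for all large $T$ the image of $\epsilon$ lies in the compact group $\prod_{p\notin T}\prod_{v\mid p}\OO_v^\times$. These groups have trivial intersection, so $\epsilon=1$.
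\end{proof}

\begin{proof}[Proof of Theorem \ref{idele}]
If $a$ is an isomorphism, then $\theta_a$ is an isomorphism of the required kind. Conversely, given such an isomorphism $\phi$, apply Theorem \ref{hom}(a) to $\phi$ and to $\phi^{-1}$. The two linear maps $A$ are inverse to each other, and hence so are the two $G$-homomorphisms.
\end{proof}

\section{Ray class numbers and class groups}

It is convenient to work over an arbitrary number field $k$. Fix a prime $\ell$. Let $F_1,F_2$ be finite extensions of $k$, contained in a finite Galois extension $\tilde N$ of $k$ which also contains $\mu_{2\ell}$. Put $\Gamma=\Gal(\tilde N/k)$ and $\Gamma_i=\Gal(\tilde N/F_i)$. Call an ideal $\m$ of $k$ \emph{admissible} if it is the product of a positive even number of distinct primes $\p\nmid\ell d_{\tilde N}$, all splitting completely in $\tilde N$ and all having the same value of $\ord_\ell(\Nm\p-1)$.

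\begin{theorem}\label{lattice}
Suppose that some infinite place of $F_1$ has local degree one over $k$, and that $\ord_\ell h_{F_1}(\m)=\ord_\ell h_{F_2}(\m)$ for all admissible $\m$. Then $\Z_\ell[\Gamma/\Gamma_1]\cong\Z_\ell[\Gamma/\Gamma_2]$.
\end{theorem}

\begin{proof}
Let $\EE=E_{\tilde N}\otimes\Z_\ell$, so that $\EE^{\Gamma_i}=E_{F_i}\otimes\Z_\ell$. Let $\EE(\m)$ be the kernel of $\EE\to(\OO_{\tilde N}/\m)^\times\otimes\Z_\ell$. If $\m$ is admissible, with $t$ prime factors and $\ord_\ell(\Nm\p-1)=e$, the usual formula for the ray class number reads
\begin{equation}\label{rcn}
\ord_\ell h_{F_i}(\m)=\ord_\ell h_{F_i}+et\,[F_i:k]-\ord_\ell[\EE^{\Gamma_i}:\EE(\m)^{\Gamma_i}].
\end{equation}

We first show that every torsion free $\Gamma$-submodule $X$ of finite index in $\EE$ is of the form $\EE(\m)$. Let $\ell^b$ be the number of roots of unity of $\ell$-power order in $\tilde N$, and choose $q=\ell^e\ge\ell^b$ killing $\EE/X$. Since $\mu_{2\ell}\subset\tilde N$, the group $\Gal(\tilde N(\mu_q)/\tilde N)$ is generated by the element acting on $\mu_q$ as $1+\ell^b$, and its norm acts as a unit times $q/\ell^b$. Its $H^1$ with values in $\mu_q$ therefore vanishes. So a unit of $\tilde N$ which is a $q$-th power in $\tilde N(\mu_q)$ is already one in $\tilde N$, and
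$$\Gal\big(\tilde N(\mu_q,E_{\tilde N}^{1/q})/\tilde N(\mu_q)\big)=\Hom(\EE,\mu_q).$$

Consider the homomorphisms $\lambda:\EE\to\mu_q$ which are trivial on $X$ and nontrivial on $\mu_\ell$. They form the complement of a proper subgroup of $\Hom(\EE/X,\mu_q)$, so their common kernel is $X$. For each such $\lambda$, the Chebotarev density theorem gives infinitely many primes $\mathfrak Q$ of $\tilde N(\mu_q)$, of prime norm $p\nmid\ell d_{\tilde N}$, with
$$u^{(p-1)/q}\equiv\lambda(u)\pmod{\mathfrak Q}\qquad\text{for } u\in E_{\tilde N}.$$
Taking $u\in\mu_\ell$ shows that $\ord_\ell(p-1)=e$. Hence the reduction map $\EE\to\F_p^\times\otimes\Z_\ell$ at $\mathfrak Q\cap\tilde N$ has kernel $\ker\lambda$. The kernels at the conjugate primes are the conjugates of $\ker\lambda$, and these also contain $X$. Choose a positive even number of such $\mathfrak Q$ for each $\lambda$, all with distinct norms, and let $\m$ be the product of the primes of $k$ below them. Then $\m$ is admissible and $\EE(\m)=X$.

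We may let $t$ grow with $X$ and $e$ fixed, so (\ref{rcn}) gives $[F_1:k]=[F_2:k]$. Call this degree $n$. Applying (\ref{rcn}) to two torsion free submodules $Y\subset X$ of finite index in $\EE$ and subtracting, we obtain
\begin{equation}\label{index}
[X^{\Gamma_1}:Y^{\Gamma_1}]=[X^{\Gamma_2}:Y^{\Gamma_2}].
\end{equation}

Let $P_i=\Z_\ell[\Gamma/\Gamma_i]$, let $\Sigma_i\in P_i$ be the sum of all the cosets, and put $J=P_1/\Z_\ell\Sigma_1$. By Dirichlet's theorem, $(E_{\tilde N}\otimes\R)\oplus\R$ is the permutation module on the infinite places of $\tilde N$. By hypothesis one of these places has its stabilizer inside $\Gamma_1$, so this module contains $\R[\Gamma/\Gamma_1]$. Comparing characters, we see that $J\otimes\Q_\ell$ is a direct summand of $\EE\otimes\Q_\ell$. Thus, for some $\Z_\ell[\Gamma]$-lattice $J'$, the sum $J\oplus J'$ is isomorphic to a submodule of finite index in the torsion free module $\ell^b\EE$. Applying (\ref{index}) to $Y\oplus J'\subset J\oplus J'$, we get
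\begin{equation}\label{indexJ}
[J^{\Gamma_1}:Y^{\Gamma_1}]=[J^{\Gamma_2}:Y^{\Gamma_2}]
\end{equation}
for every submodule $Y$ of finite index in $J$.

The maximal submodules $Y_1,\dots,Y_s$ of $J$ are finite in number, as they contain $\ell J$. For $I\subset\{1,\dots,s\}$ put $Y_I=\bigcap_{j\in I}Y_j$, with $Y_\emptyset=J$. An element generates $J$ as a module exactly when it lies in no $Y_j$. The generators lying in $J^{\Gamma_i}$ therefore form an open subset of $J^{\Gamma_i}$, of normalized Haar measure
$$\sum_I(-1)^{|I|}\,[J^{\Gamma_i}:Y_I^{\Gamma_i}]^{-1}.$$
By (\ref{indexJ}) this does not depend on $i$. It is positive for $i=1$, because the identity coset generates $J$. So $J$ has a generator fixed by $\Gamma_2$. Since $H^1(\Gamma_2,\Z_\ell)=0$, this generator lifts to some $x\in P_1^{\Gamma_2}$.

Let $\delta$ be the sum of the coefficients of $x$. Summing coefficients maps $J$ onto $\Z_\ell/n\Z_\ell$, so $\delta$ is a unit if $\ell\mid n$. If $\ell\nmid n$, we can make $\delta$ a unit by adding a multiple of $\Sigma_1$ to $x$. Let $f:P_2\to P_1$ be the homomorphism taking the identity coset to $x$. The element $f(\Sigma_2)$ is $\Gamma$-invariant with coefficient sum $n\delta$, so it equals $\delta\Sigma_1$. The image of $f$ thus contains $\Sigma_1$ and maps onto $J$. Hence $f$ is surjective, and it is an isomorphism because both modules have rank $n$.
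\end{proof}

\begin{proof}[Proof of Theorem \ref{ray}]
Assume (a), and fix $\ell$. Approximating an $\ell$-adic isomorphism, we find a $G$-homomorphism $a:\Z[\Omega_1]\to\Z[\Omega_2]$ with determinant $\delta$ prime to $\ell$. Its adjugate $a'$ is a $G$-homomorphism with $aa'=a'a=\delta$. The maps of tori $\theta_a$ and $\theta_{a'}$ induce maps between the class groups of the fields $L\otimes K_i$, functorially in $L$. Being products of powers of conjugates, they preserve the unit ideles congruent to $1$ modulo $m$, so they also induce maps between the ray class groups modulo $m$. All these maps are isomorphisms on $\ell$-parts. Doing this for every $\ell$ gives (b) and (c).

If $K_1$ has a real place, (c) implies (a) by Theorem \ref{lattice} with $k=\Q$, $F_i=K_i$ and $\tilde N=N(\mu_{2\ell})$.

Finally assume (b), and fix $\ell$. Let $k$ be an imaginary quadratic field with $d_k<-4$ and $d_k$ prime to $d_N$. Put $F_i=kK_i$ and $\tilde N=kN(\mu_{2\ell})$. Then $\Gamma$ maps onto $G$ with $\Gamma/\Gamma_i=G/H_i$, and every infinite place of $F_1$ has local degree one over $k$. By Theorem \ref{lattice}, it suffices to compare the $\ell$-parts of $h_{F_1}(\m)$ and $h_{F_2}(\m)$ for admissible $\m$.

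Let $q$ be the exact power of $\ell$ dividing $\Nm\p-1$ for $\p\mid\m$, and choose a character of order $q$ of each $(\OO_k/\p)^\times$. These all take the same value at $-1$, and there is an even number of them, so their product is trivial on $E_k=\{\pm1\}$. Extend it to a character of $\ell$-power order of the ray class group of $k$ modulo $\m$. This gives a cyclic $\ell$-extension $L/k$, with group $\Delta$, which has ramification index $q$ at the primes of $\m$ and is unramified elsewhere. No rational prime ramifies in both $L$ and $N$, so these fields are linearly disjoint. Thus $LF_i=L\otimes K_i$ is cyclic over $F_i$ with group $\Delta$, and has ramification index $q$ at every prime above $\m$.

Let $R_i$ be the maximal $\ell$-extension of $F_i$ in its ray class field modulo $\m$. It contains $LF_i$, and its ramification indices over $F_i$ divide $q$, so it is unramified over $LF_i$. Conversely, an unramified $\ell$-extension of $LF_i$ which is abelian over $F_i$ has conductor dividing $\m$, and so lies in $R_i$. Since $\Delta$ is cyclic, it follows that $\Gal(R_i/LF_i)$ is the group of $\Delta$-coinvariants of the $\ell$-part of the class group of $LF_i$. By (b), these groups are isomorphic for $i=1,2$. Hence $[R_1:F_1]=[R_2:F_2]$, as required.
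\end{proof}

\vspace{4mm}
\noindent{\bf Remark 1:}
Only finitely many number fields have a given discriminant. So by Theorem \ref{main}, a finite initial segment of $\mathcal D(K)$ already distinguishes $K$ from all other number fields. We have not estimated its length.

\vspace{4mm}
\noindent{\bf Remark 2:}
Prasad observed that his identification of the characters of two non-isomorphic fields does not preserve $L$-functions. It does preserve the set of rational primes above which a character ramifies. Theorem \ref{bauer} shows that one can go little further: no isomorphism between the character groups of non-isomorphic number fields preserves the norms of the conductors.

\vspace{4mm}
\noindent{\bf Remark 3:}
The real place in Theorem \ref{ray} cannot be dispensed with. Let $Q_1=(\Z/3)^3$, and let $Q_2$ be the nonabelian group of order $27$ and exponent $3$. Let $A_i=Q_i\rtimes\Z/2$, where the involution inverts two generators and has a fixed subgroup of order $3$. Let $\chi_i$ be the quadratic character of $A=A_1\times A_2$ which factors through $A_i$. Embed $A$ in a symmetric group $\mathfrak S$ by its regular action, and let $H_i\subset G=\mathfrak S\times\{\pm1\}$ be the graph of $\chi_i$.

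By Conlon's theorem (see [18, \S3]), $\Z_\ell[G/H_1]\cong\Z_\ell[G/H_2]$ if and only if every subgroup $U$ which is cyclic modulo a normal $\ell$-subgroup has equally many fixed points on $G/H_1$ and $G/H_2$. Any two free actions of $U$ on the same finite set are conjugate. So the condition says that, for every such abstract group $U$ and every $\psi:U\to\{\pm1\}$, the number of injective homomorphisms $f:U\to A$ with $\chi_if=\psi$ is independent of $i$. By induction on $|U|$, we may count all homomorphisms instead. For $\ell=2$ the condition holds, because $U$ has cyclic image in each $A_i$, and $A_1,A_2$ have equally many elements of each order. For $\ell=3$ it fails: with $U=(\Z/3)^2\times\Z/2$ and $\psi\ne1$, the two counts are $81\cdot378$ and $81\cdot810$.

Realize $G$ by the compositum of a totally real $\mathfrak S$-extension of $\Q$ and an imaginary quadratic field. Then $K_1$ and $K_2$ are CM fields with the same real subfield and the same zeta function, hence the same roots of unity. The odd parts of their class numbers agree by the class number formula, their unit groups agree up to $2$-power index, and the groups $(\OO_{K_i}/m)^\times$ have the same order. So the odd parts of the $h_{K_i}(m)$ agree. The $2$-parts agree because of the isomorphism over $\Z_2$. Thus (c) holds and (a) does not.

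\vspace{4mm}
\noindent{\bf Remark 4:}
We do not know whether condition (b) of Theorem \ref{ray} can be weakened to the equality of the class numbers of $L\otimes K_1$ and $L\otimes K_2$ for all $L$.

\vspace{1cm}

{\bf \Large Bibliography}

\vspace{5mm}

[1] A. Angelakis, P. Stevenhagen: {\it Imaginary quadratic fields with isomorphic abelian Galois groups.} ANTS X, Open Book Series, vol. 1 (2013) 21--39.

[2] C. Chevalley: {\it Deux th\'eor\`emes d'arithm\'etique.} J. Math. Soc. Japan 3 (1951) 36--44.

[3] G. Cornelissen, B. de Smit, X. Li, M. Marcolli, H. Smit: {\it Characterization of global fields by Dirichlet $L$-series.} Res. Number Theory 5 (2019), article 7.

[4] C. Corrales-Rodrig\'a\~nez, R. Schoof: {\it The support problem and its elliptic analogue.} J. Number Theory 64 (1997) 276--290.

[5] B. de Smit, R. Perlis: {\it Zeta functions do not determine class numbers.} Bull. Amer. Math. Soc. 31 (1994) 213--215.

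[6] M. Emsalem: {\it Sur les id\'eaux dont l'image par l'application d'Artin dans une $\Z_p$-extension est triviale.} J. reine angew. Math. 382 (1987) 181--198.

[7] G. Gras, A. Munnier: {\it Extensions cycliques $T$-totalement ramifi\'ees.} Publ. Math. Besan\c con (1998).

[8] P. Koymans, C. Pagano: {\it Two-step nilpotent extensions are not anabelian.} arXiv:2301.10342.

[9] L. Lov\'asz: {\it Operations with structures.} Acta Math. Acad. Sci. Hungar. 18 (1967) 321--328.

[10] M. Onabe: {\it On the isomorphisms of the Galois groups of the maximal abelian extensions of imaginary quadratic fields.} Natur. Sci. Rep. Ochanomizu Univ. 27 (1976) 155--161.

[11] R. Perlis: {\it On the equation $\zeta_K(s)=\zeta_{K'}(s)$.} J. Number Theory 9 (1977) 342--360.

[12] R. Perlis: {\it On the class numbers of arithmetically equivalent fields.} J. Number Theory 10 (1978) 489--509.

[13] D. Prasad: {\it A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians.} Adv. Math. 312 (2017) 198--208; arXiv:1409.3173.

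[14] M. Sa\"{\i}di, A. Tamagawa: {\it The $m$-step solvable anabelian geometry of number fields.} J. reine angew. Math. 789 (2022) 153--186.

[15] L. L. Scott: {\it Integral equivalence of permutation representations.} Group theory (Granville, OH, 1992), World Scientific (1993) 262--274.

[16] P. Solomatin: {\it A note on number fields sharing the list of Dedekind zeta-functions of abelian extensions with some applications towards the Neukirch--Uchida theorem.} Preprint (2019).

[17] P. Solomatin: {\it A note on representations of finite groups with a view towards the Neukirch--Uchida theorem.} arXiv:2611.39872.

[18] A. V. Sutherland: {\it Stronger arithmetic equivalence.} Discrete Analysis (2021), paper no. 23.

[19] M. Waldschmidt: {\it Transcendance et exponentielles en plusieurs variables.} Invent. Math. 63 (1981) 97--127.

[20] M. Waldschmidt: {\it Diophantine approximation on linear algebraic groups.} Grundlehren der math. Wissenschaften, vol. 326, Springer (2000).

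\end{document}
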